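\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathbf P}
\newcommand{\oo}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Simultaneous embedding of Calabi-Yau deformations]
{Simultaneous embedding of Calabi-Yau deformations\\ into toric varieties, and its failure\\ in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction.}

A Calabi-Yau hypersurface in a toric variety may have deformations that cannot be obtained by varying its equation. These non-polynomial deformations are indexed by certain edges of the reflexive polytope, and were constructed by Mavlyutov in \cite{m1}. The main theorem of \cite{m2} realizes those belonging to \emph{one} edge as complete intersections in a larger toric variety. That paper leaves two problems. The first is to treat all edges at once. The second is the conjecture, restated in the introductions of \cite{m3,m4}, that all deformations of a Calabi-Yau complete intersection of dimension at least three in a toric variety are again complete intersections in toric varieties.

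We solve the first problem up to the choice of a crepant model. For every reflexive polytope of dimension at least four, we find a maximal projective triangulation and a single projective simplicial toric variety with the following property. The Calabi-Yau hypersurface $X$ maps onto a complete intersection $X'$ in this toric variety without contracting any divisor, and every deformation of $X$ descends to a deformation of the equations of $X'$ (Theorem~\ref{t:main}). The map $X\to X'$ is an isomorphism unless three of the relevant edges bound a triangle equal to twice a unimodular one. Apart from that case, the whole Kuranishi family of $X$ consists of quasismooth complete intersections in one toric variety.

We then show that the conjecture is false. For every $n\ge3$ there is a smooth Calabi-Yau $n$-fold, cut out by two nef divisors in a smooth projective toric variety, whose very general small deformation is not a quasismooth complete intersection in any simplicial toric variety (Theorem~\ref{t:counter}). In particular, the extension to nef complete intersections announced in the introduction of \cite{m2} cannot cover all deformations, already in codimension two.

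Two points are not settled here. The theorem of \cite{m2} allows any triangulation, while ours uses those in which the relevant edges are subdivided last. We do not know whether this restriction is necessary, nor whether the small contraction caused by the triangles can be avoided.

The closest earlier constructions rest on Altmann's use of Minkowski decompositions \cite{a}. Deformations of toric varieties attached to one decomposition are described in \cite{m3,iv,lm,p}, and for general toric varieties they cannot always be combined \cite{it}. Families of Calabi-Yau complete intersections attached to a decomposition of the whole reflexive polytope into lattice polytopes appear in \cite{m3,m4}. Our ambient space is of the same kind, but the polytope need not decompose. On the side of complete intersections, Anderson, Gray, Sharpe and Zhang \cite{agsz} have recently realized the non-polynomial deformations associated with a $\PP^1$ factor of the ambient space by polynomial equations, as the conjecture predicts. Our counterexample comes from lines in $\PP^2$ instead.

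Section~\ref{s:t} fixes terminology and lists the standard results we use. Section~\ref{s:ex} shows on an example why two edges interfere and how to get around this. The general embedding is in Section~\ref{s:all}, and the counterexamples are in Section~\ref{s:not}.

\section{Toric varieties, complete intersections and deformations.}\label{s:t}

We work over $\CC$ and use \cite{cls} for toric geometry. A simplicial toric variety $\pp$ is a geometric quotient $U/G$. Here $U$ is open in an affine space with homogeneous coordinates $x_p$, and $G$ is a diagonalizable group acting with finite stabilizers. (A torus factor contributes invertible coordinates.) Homogeneous polynomials $f_1,\dots,f_c$ define a \emph{complete intersection} $\hat X/G$ if their zero scheme $\hat X\subset U$ has codimension $c$. It is \emph{quasismooth} if $\hat X$ is smooth. We write $D_p=\{x_p=0\}$, and $x^u=\prod_px_p^{\langle u,p\rangle}$ for a character $u$.

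Let $\pp$ be complete and simplicial. The following facts are in \cite[Chapter~9]{cls}.
\begin{enumerate}
\item[(T1)] $H^1(\pp,\oo(\sum a_pD_p))=0$ if, for every character $u$, the ray generators $p$ with $\langle u,p\rangle<-a_p$ span a connected or empty subcomplex of the fan.
\item[(T2)] The sheaves of reflexive forms satisfy $H^j(\pp,\Omega^{[i]})=0$ for $i\ne j$.
\item[(T3)] If $L$ is a nef Cartier divisor of Iitaka dimension $\kappa$, then $H^i(\pp,\oo(-L))=0$ for $i<\kappa$.
\end{enumerate}

Let $\Delta\subset M_\RR$ be a reflexive polytope of dimension $d$ with dual $\Delta^\circ\subset N_\RR$. A projective simplicial refinement $\Sigma$ of the face fan of $\Delta^\circ$ is \emph{maximal} if its ray generators are all the lattice points of $\partial\Delta^\circ$. An anticanonical hypersurface $X\subset\pp_\Sigma$ is \emph{nondegenerate} if it is transversal to the torus orbits. For maximal $\Sigma$, such an $X$ is a Calabi-Yau variety with terminal quotient singularities, and it is smooth if $d=4$ \cite{b}.

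We also need the following.
\begin{enumerate}
\item[(D)] Quotient singularities that are smooth in codimension two are rigid \cite{s}. A surjection of sheaves of Lie algebras whose kernel has $H^2=0$ induces a smooth, hence surjective, map of deformation functors (see \cite[Section~2]{ir}).
\item[(C)] In a smooth projective family, the locus where a cycle restricts to zero in the rational Chow group of the fibre is a countable union of closed subsets. In any flat projective family over a variety, a cycle that vanishes in this sense on the very general fibre is equivalent, with rational coefficients, to a cycle lying over a proper closed subset of the base. See \cite{bs} and \cite[Section~10.2]{v}.
\end{enumerate}

\section{Two edges arising from a weighted projective space.}\label{s:ex}

\begin{ex}
Consider hypersurfaces of degree $18$ in $\PP(1,2,3,6,6)$. Let $v_0,v_1,v_2$ be the vertices of $\Delta^\circ$ of weights $1,2,3$, with coordinates $x_0,x_1,x_2$. Two edges carry non-polynomial deformations. Their interior lattice points are
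$$\tfrac23v_0+\tfrac13v_1,\qquad \tfrac12v_0+\tfrac12v_2,\qquad \tfrac13v_0+\tfrac23v_1,$$
and we call the corresponding coordinates $w_1,w_2,w_3$.

The equation of the hypersurface contains the monomial $x_0^{18}w_1^{12}w_2^9w_3^6$, up to a factor that plays no role. Suppose we apply the substitution of \cite{m2} to each edge separately. Among the new variables not involving $x_1$ or $x_2$, each factor $w_1$ and each factor $w_2$ comes with its own factor $x_0$. Since $12+9>18$, the monomial cannot be written in these variables.

Instead, we pass through the points of both edges in the order of the parameters $\frac13<\frac12<\frac23$, and put
\begin{gather*}
a_1=x_0,\quad a_2=x_0w_1,\quad a_3=x_0w_1w_2,\quad a_4=x_0w_1w_2w_3,\\
b_1=x_1w_1w_3,\quad b_2=x_1w_3,\quad b_3=x_1,\qquad c_1=x_2w_2,\quad c_2=x_2.
\end{gather*}
The monomial becomes $a_1^6a_2^3a_3^3a_4^6$. The new variables satisfy three binomial equations, which deform to
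$$a_2b_2-a_1b_1=\lambda_1c_2,\qquad a_3c_2-a_2c_1=\lambda_2b_1b_3,\qquad a_4b_3-a_3b_2=\lambda_3c_1.$$
\end{ex}

In general, adjacent edges can have lattice points with the same parameter. Such points will share one equation.

\section{Embedding of Calabi-Yau deformations using all edges.}\label{s:all}

Fix a reflexive polytope $\Delta$ of dimension $d\ge4$. Call an edge of $\Delta^\circ$ \emph{active} if both it and its dual face have lattice points in their relative interiors. These are the edges that carry non-polynomial deformations \cite{m1}. An \emph{exceptional triangle} is a triangle without interior lattice points whose three sides are active edges.

Let $V$ be the set of lattice points of $\partial\Delta^\circ$ that are not interior to an active edge. Choose a total order on $V$. Choose also any projective simplicial refinement $\Sigma_0$ of the face fan with ray generators $V$; one exists by successive star subdivisions. Write $V_\sigma$ for the set of generators of $\sigma\in\Sigma_0$.

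\begin{lem}\label{l:block}
Being equal or joined by an active edge is an equivalence relation on $V_\sigma$. Call its classes \emph{blocks}. Any three points of a block span an exceptional triangle. All edges of a block $B$ have the same lattice length $\ell_B$; we put $\ell_B=1$ if $|B|=1$. If $v\ne w$ are in $V_\sigma$ and $t(v-w)\in N$ with $0<t<1$, then $v,w$ lie in one block $B$, and $t\ell_B\in\ZZ$.
\end{lem}

\begin{proof}
Active edges are simplices of the triangulation given by $\Sigma_0$. So a simplex of positive dimension with a lattice point in its relative interior is an active edge. Applying this to $w+t(v-w)$ gives the last claim.

Let $[v,v+\ell\alpha]$ and $[v,v+\ell'\alpha']$ be distinct active edges in $\sigma$, with $\alpha,\alpha'$ primitive. The point $v+\alpha+\alpha'$ is interior to the triangle they span unless $\ell=\ell'=2$. Hence $\ell=\ell'=2$, and this point is the midpoint of the third side. That side is therefore active, and the other claims follow.
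\end{proof}

The same argument shows that every exceptional triangle is twice a unimodular triangle.

For $0<t<1$, consider the graph formed by the active edges whose length $\ell$ satisfies $t\ell\in\ZZ$, together with their endpoints. The vertex set $K$ of a connected component is a \emph{cluster of level $t$}. Clusters of different levels are regarded as different. Let $\mathcal K$ be the finite set of all clusters. For $v\in V$, the levels of the clusters containing $v$ cut $[0,1]$ into closed intervals, the \emph{intervals of $v$}. A \emph{pair} $(v,I)$ consists of a point of $V$ and one of its intervals.

Let $\epsilon_K$ be the standard basis of $\RR^{\mathcal K}$. In $N_\RR\oplus\RR^{\mathcal K}$ put
$$g(v,0)=0,\qquad g(v,1)=v,\qquad g(v,t)=tv-\epsilon_K\quad\text{for $v\in K$ of level $t$}.$$
For $v,w\in K$ we have $g(v,t)-g(w,t)=t(v-w)\in N$. So $N$ and these vectors generate a lattice $\tilde N\cong N\oplus\ZZ^{\mathcal K}$. To each pair we attach a variable $y_{v,I}$ and the primitive vector
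$$\tilde e_{v,I}=g(v,s')-g(v,s),\qquad I=[s,s'].$$
These vectors positively span $\tilde N_\RR$, because their cone contains $V$ and all $g(v,t)$ and $v-g(v,t)$.

For a cluster $K$ of level $t$, let $y_K^+$ be the product over $v\in K$ of the variables $y_{v,I}$ with $I$ beginning at $t$. Let $y_K^-$ be the same product with $I$ ending at $t$. Our equations are
$$F_K=y_K^+-y_K^-,\qquad K\in\mathcal K.$$
They are homogeneous, since $y_K^+/y_K^-$ is the character $\epsilon_K^*$ dual to $\epsilon_K$. These characters form a basis of the annihilator of $N$.

We now describe the cones. Fix a maximal cone $\sigma\in\Sigma_0$. For each block $B$ form an array with rows $v\in B$ and columns $k=1,\dots,\ell_B$. The \emph{box} $(v,k)$ consists of the pairs $(v,I)$ with $I\subset[\frac{k-1}{\ell_B},\frac k{\ell_B}]$.

By Lemma~\ref{l:block}, a cluster of level $t$ that contains a point of $B$ meets $V_\sigma$ in $B$ if $t\ell_B\in\ZZ$, and in that point alone otherwise. Comparing the coefficients of the $\epsilon_K$, we obtain the following rule.
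\begin{itemize}
\item[$(*)$] A linear combination of the $\tilde e_{v,I}$ with $v\in V_\sigma$ lies in $N_\RR$ if and only if its coefficients have a constant value $\lambda_{v,k}$ on each box, and within each block all column sums are equal. The combination then equals
$$\sum_B\frac1{\ell_B}\sum_{v\in B}\sum_k\lambda_{v,k}\,v.$$
\end{itemize}
A \emph{staircase} is a maximal set of boxes of an array containing no two boxes $(v,k)$, $(w,k')$ with $v<w$ and $k<k'$. It is a monotone path between two opposite corners. Choose a staircase in each block of $\sigma$. The vectors $\tilde e_{v,I}$ in the chosen boxes generate a \emph{staircase cone}.

\begin{lem}
There is a projective simplicial fan $\tilde\Sigma$, with ray generators the $\tilde e_{v,I}$, that contains all staircase cones.
\end{lem}

\begin{proof}
By $(*)$, the linear relations among the $\tilde e_{v,I}$ with $v\in V_\sigma$ are given by matrices $(\lambda_{v,k})$ with zero row and column sums. This is the setting of the staircase triangulation of a product of two simplices \cite[Section~6.2]{drs}. A staircase is a spanning tree of the bipartite graph of rows and columns. So it supports no relation, and staircase cones are simplicial. Each box outside the staircase determines a unique relation supported on it and on the staircase, with coefficient $1$ on that box. These relations form a basis.

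Choose a strictly increasing function $r:V\to\QQ$, and put $h_1(v,[s,s'])=r(v)(s'^2-s^2)$. The value of $h_1$ on a relation in the block $B$ is
$$\sum_{v,k}\lambda_{v,k}\,r(v)\,(2k-1)/\ell_B^2.$$
This is positive for the matrix $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ placed in adjacent rows and columns. Each basic relation is a sum of such matrices, filling the region between its box and the staircase. So $h_1$ is positive on it.

Distribute this positive value in positive parts over the pairs of the box, and assign $0$ to the pairs in the staircases. The resulting function agrees with $h_1$ on all relations, so it differs from $h_1$ by a linear function. Thus, among the pairs with $v\in V_\sigma$, some linear function equals $h_1$ on the generators of the staircase cone and is strictly smaller on the others.

Let $\psi$ be a rational strictly convex piecewise linear function for $\Sigma_0$, and put
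$$h(v,[s,s'])=h_1(v,[s,s'])+c\,(s'-s)\psi(v).$$
Up to a linear function, the second term is zero for $v\in V_\sigma$ and positive for $v\notin V_\sigma$. For $c\gg0$, every staircase cone is therefore a cell of the regular subdivision defined by $h$. A small generic perturbation of $h$ gives $\tilde\Sigma$. Every $\tilde e_{v,I}$ generates a ray, since it occurs in some staircase cone.
\end{proof}

Put $\tilde\pp=\pp_{\tilde\Sigma}$, and let $\Sigma'$ be the projective fan obtained by intersecting $\tilde\Sigma$ with $N_\RR$.

Any nonnegative matrix has the same row and column sums as a nonnegative matrix supported on a staircase. So by $(*)$ the staircase cones over $\sigma$ cut out a subdivision of $\sigma$. In particular, the staircase cones cover $N_\RR$. The rays of this subdivision come from choosing one box in each column of one staircase. They are generated by the points of $V_\sigma$ and the lattice points of the active edges in $\sigma$. Explicitly, for $v\in V$, and for an interior lattice point $p=(1-t)v+tw$ of an active edge with $v<w$,
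\begin{equation}\label{e:points}
v=\sum_I\tilde e_{v,I},\qquad p=\sum_{I\subset[t,1]}\tilde e_{v,I}+\sum_{I\subset[0,t]}\tilde e_{w,I}.
\end{equation}
Hence the ray generators of $\Sigma'$ are all the lattice points of $\partial\Delta^\circ$.

Let $\Sigma$ be a projective simplicial refinement of $\Sigma'$ with the same rays. It is a maximal fan. If there are no exceptional triangles, all blocks have at most two elements. Then $\Sigma=\Sigma'$, and this fan is obtained from $\Sigma_0$ by subdividing the active edges at their lattice points.

Put $\pp=\pp_\Sigma$. Let $A(v,I)$ be the set of lattice points whose expression \eqref{e:points} contains $\tilde e_{v,I}$. It consists of $v$ and, on each active edge at $v$, an initial run of interior points, possibly empty. The toric morphism $\phi:\pp\to\pp_{\Sigma'}\to\tilde\pp$ is given in homogeneous coordinates by
$$\phi^*y_{v,I}=\prod_{p\in A(v,I)}x_p.$$

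\begin{thm}\label{t:emb}
The equations $F_K=0$ define a complete intersection $Z\subset\tilde\pp$, and $\pp_{\Sigma'}$ maps isomorphically onto $Z$. If there are no exceptional triangles, then $Z$ is quasismooth.
\end{thm}

\begin{proof}
Let $\hat Z$ be the zero scheme of the $F_K$ in the open set lying over $\tilde\pp$. Let $\tau$ be the set of pairs whose variables vanish at a given point of $\hat Z$. If $(v,[s,s'])\in\tau$ and $s'<1$, then the equation of the cluster of $v$ at level $s'$ gives a pair $(w,[s',s''])\in\tau$ with $w$ in that cluster. The same holds backwards.

So each element of $\tau$ lies in a chain running from $0$ to $1$, and the vectors of such a chain add up to a point of $N$. Adding over all chains, we see that the relative interior of the cone of $\tau$ meets $N_\RR$. Hence this cone is a face of a staircase cone, say over $\sigma$.

We may therefore work where the variables with $v\notin V_\sigma$ are invertible. The clusters missing $V_\sigma$ define a subgroup $T$ of the torus of these variables. It is smooth of the expected codimension. From the other equations we remove these variables by rescaling the $y_{v,I}$ with $v\in V_\sigma$, proceeding in order of increasing level.

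The equations now identify the variables in each box and equate the products over the columns of each block. So $\hat Z$ is locally an open subset of $T\times\prod_BZ_B$, where
$$Z_B=\Bigl\{\prod_{v\in B}y_{v,1}=\dots=\prod_{v\in B}y_{v,\ell_B}\Bigr\}.$$
This is a fibre product of flat morphisms to the affine line. It is therefore a complete intersection, and the points with nonzero coordinates are dense in it. It is smooth unless two columns each contain two zeros, which happens in codimension three. Hence it is normal.

It follows that $Z$ is normal and is the closure of the subtorus with lattice $N$. Thus $Z\cong\pp_{\Sigma'}$. If $|B|\le2$, a staircase has at most one column with two boxes, which gives the last claim.
\end{proof}

Two more properties are needed: the new variables must express enough monomials, and they must survive deformation. To state the first, regard $V$ as an extra cluster of level $0$, with no equation attached. So $y_V^+$ is the product of the variables whose interval begins at $0$. By \eqref{e:points}, $\phi^*y_V^+=\prod_px_p$ has the anticanonical degree.

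\begin{lem}\label{l:mon}
Let $K\in\mathcal K$ or $K=V$. Every polynomial on $\pp$ of the degree of $\phi^*y_K^+$ is the pull-back of a polynomial of the degree of $y_K^+$.
\end{lem}

\begin{proof}
A monomial of this degree has the form $x^u\phi^*y_K^+$ with $u\in M$. The integers $\mu_v=\langle u,v\rangle$ satisfy $\mu_v\ge-1$ for $v\in K$ and $\mu_v\ge0$ for $v\in V\setminus K$. As in \cite{m3}, we lift $u$ by rounding. If $t$ is the level of $K$, put
$$\langle\tilde u,g(v,s)\rangle=\lfloor\mu_vs+t\rfloor.$$
This is correct for $s=0,1$ because $0\le t<1$. For $v,w$ in one cluster of level $s$, the two values differ by the integer $s(\mu_v-\mu_w)$. So $\tilde u$ is a character of $\tilde N$ extending $u$.

The exponent of $y_{v,[s,s']}$ in $y^{\tilde u}$ is $\lfloor\mu_vs'+t\rfloor-\lfloor\mu_vs+t\rfloor$. It is nonnegative if $\mu_v\ge0$. If $\mu_v=-1$, then $v\in K$, and the exponent is $-1$ on the interval beginning at $t$ and $0$ on the others. So $y^{\tilde u}y_K^+$ is a monomial with the required pull-back.
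\end{proof}

\begin{lem}\label{l:van}
For $A=A(v,I)$ we have $H^1\bigl(\pp,\oo(\sum_{p\in A}D_p)\bigr)=0$.
\end{lem}

\begin{proof}
We apply (T1). For $u=0$ the subcomplex is empty. Otherwise let $\Phi$ be the face of $\Delta^\circ$ on which $u$ takes its minimum $\mu\le-1$.

Suppose $\mu\le-2$. Then $\Phi$ lies in the subcomplex. We claim that a ray generator $p$ with $\mu<\langle u,p\rangle<0$ has a neighbour on which $u$ is smaller. Take $q\in\Phi$ and a small $\varepsilon>0$. Then $(1-\varepsilon)p+\varepsilon q=\sum c_ip_i$, where the $p_i$ generate a cone containing $p$, $c_i\ge0$ and $\sum c_i\le1$. If all $\langle u,p_i\rangle\ge\langle u,p\rangle$, the value of $u$ at this point would be at least $\langle u,p\rangle$, which is false. This proves the claim. On the neighbour $u$ is at most $-2$, so it belongs to the subcomplex. Thus every vertex of the subcomplex is connected to $\Phi$ inside it.

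Suppose $\mu=-1$. The subcomplex is spanned by the lattice points of $\Phi$ outside $A$. If $v\notin\Phi$, then $A\cap\Phi$ is empty and we are done. Let $v\in\Phi$. The point $u$ is interior to the face dual to $\Phi$. So if $\Phi$ were an edge with $v$ in its interior, it would be active, contrary to $v\in V$. Hence $\Phi\setminus\{v\}$ is connected or empty.

This set retracts onto the union $\Phi'$ of those simplices of $\Sigma_0$ in $\Phi$ that do not contain $v$. So $\Phi'$ is a connected or empty subcomplex for $\Sigma$, and it is disjoint from $A$. Every other lattice point of $\Phi\setminus A$ lies on an active edge $[v,w]$. It is joined to $w\in\Phi'$ along this edge without meeting $A$.
\end{proof}

We can now prove the first main result. Given an anticanonical polynomial $f$ on $\pp$, Lemma~\ref{l:mon} provides $\tilde f$, of the degree of $y_V^+$, with $\phi^*\tilde f=f$.

\begin{thm}\label{t:main}
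Let $\Delta$ be any reflexive polytope of dimension $d\ge4$. Let $\Sigma$ be the maximal fan and $\tilde\pp$ the projective simplicial toric variety constructed above. Let $X=\{f=0\}\subset\pp_\Sigma$ be a nondegenerate anticanonical hypersurface.
\begin{enumerate}
\item[(a)] The equations $\tilde f=0$ and $F_K=0$, $K\in\mathcal K$, define a complete intersection $X'\subset\tilde\pp$, and the sum of their degrees is anticanonical. The morphism $\phi:X\to X'$ is birational and contracts no divisor.
\item[(b)] Let $X_R$ be a flat deformation of $X$ over a local Artin $\CC$-algebra $R$. Then the coefficients of these equations can be deformed over $R$ so that $\phi$ extends to a morphism from $X_R$ to the resulting flat family $X'_R\subset\tilde\pp\times\operatorname{Spec}R$.
\item[(c)] If $\Delta^\circ$ has no exceptional triangle, then $X\cong X'$ and $X'$ is quasismooth. The family obtained by varying the equations has surjective Kodaira-Spencer map and contains every sufficiently small deformation of $X$.
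\end{enumerate}
\end{thm}

\begin{proof}
(a) The product $y_V^+\prod_Ky_K^+$ is the product of all the variables, which gives the claim on degrees. For a maximal $\sigma\in\Sigma_0$, let $m$ be the vertex of $\Delta$ equal to $-1$ on $V_\sigma$. The monomial $y^{\tilde m}y_V^+$ from Lemma~\ref{l:mon} contains no variable with $v\in V_\sigma$. Dividing $\tilde f$ by it gives a regular function on the charts of the staircase cones over $\sigma$. On $Z\cong\pp_{\Sigma'}$ this function is the local equation of the hypersurface defined by $f$. So that hypersurface is $X'$. The fans $\Sigma$ and $\Sigma'$ have the same rays, and $X$ meets all orbits properly, so no divisor is contracted.

(b) We first extend the deformation to the ambient space, by a costability argument in the manner of \cite{h}. As in \cite{ir}, we work with the presentation $\pp=U/G$. Let $\hat X\subset U$ be the zero set of $f$. Let $\mathcal L$ be the sheaf on $\pp$ of $G$-invariant vector fields on $U$ tangent to $\hat X$.

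By the Euler sequence, $\mathcal L$ maps onto $\cT_\pp(-\log X)$ with kernel a trivial bundle. By nondegeneracy, the pair $(\pp,X)$ is locally a product of $X$ with a pointed disc. So $\cT_\pp(-\log X)$ maps onto $\cT_X$, with kernel $\cT_\pp(-X)\cong\Omega_\pp^{[d-1]}$. Since $d\ge4$, both kernels have $H^2=0$ by (T2).

By (D), $X_R$ is locally trivial and has the form $\hat X_R/G$, where $(U_R,\hat X_R)$ is an equivariant deformation of $(U,\hat X)$. Since $H^1(\pp,\oo)=0$, the polynomial $f$ lifts to a homogeneous function $f_R$ on $U_R$ defining $\hat X_R$.

The functions of degree $\alpha$ on $U_R$ form an $R$-flat sheaf deforming $\oo_\pp(\alpha)$. By Lemma~\ref{l:van}, each $\phi^*y_{v,I}$ lifts to a function of the same degree on $U_R$. These lifts define a homomorphism
$$\phi_R^*:R[y_{v,I}]\to\Gamma(U_R,\oo)$$
and a morphism $U_R/G\to\tilde\pp$ extending $\phi$.

Let $\mathfrak m$ be the maximal ideal of $R$. Let $\alpha$ be the degree of $\phi^*y_K^+$, where $K\in\mathcal K$ or $K=V$. A function of degree $\alpha$ that vanishes modulo $\mathfrak m^j$ has a leading term in $H^0(\pp,\oo(\alpha))\otimes\mathfrak m^j/\mathfrak m^{j+1}$. By Lemma~\ref{l:mon} and induction on $j$, every function of degree $\alpha$ that vanishes modulo $\mathfrak m$ is the image under $\phi_R^*$ of a polynomial of the degree of $y_K^+$ with coefficients in $\mathfrak m$.

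Apply this to $\phi_R^*F_K$ and to $\phi_R^*\tilde f-f_R$. We obtain lifts $F_{K,R}$ of $F_K$ and $\tilde f_R$ of $\tilde f$ with
$$\phi_R^*F_{K,R}=0,\qquad\phi_R^*\tilde f_R=f_R.$$
As lifts of a regular sequence, they define a flat family $X'_R$, and $X_R$ maps to it.

(c) Now $\Sigma=\Sigma'$, so $X\cong X'$, and $\hat Z$ is smooth by Theorem~\ref{t:emb}. The torus orbits in $\hat Z$ map smoothly onto those of $Z$, so nondegeneracy shows that $X'$ is quasismooth. The morphism in (b) is an isomorphism on the closed fibre, hence an isomorphism. So the Kodaira-Spencer map is surjective. The space of coefficients is smooth, so it maps submersively onto the Kuranishi space of $X$.
\end{proof}

The condition $d\ge4$ cannot be dropped, since K3 surfaces have non-algebraic deformations.

\section{Calabi-Yau deformations that are not complete intersections.}\label{s:not}

We begin with a necessary condition for being a complete intersection. For $Q=\sum c_iL_iL_i'$ in $\Sym^2\Pic(X)_\QQ$ and a curve $C\subset X$, put
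$$Q(C)=\sum c_i(L_i\cdot C)(L_i'\cdot C).$$

\begin{pr}\label{p:obs}
Let $X$ be a smooth projective variety isomorphic to a quasismooth complete intersection in a simplicial toric variety, not necessarily complete. Then there is $Q\in\Sym^2\Pic(X)_\QQ$, with image $2\ch_2(\cT_X)$ in $\CH^2(X)_\QQ$, such that
$$Q(C)\le2+\sum n_i^2$$
for every smooth rational curve $C\subset X$ with normal bundle $\bigoplus\oo(n_i)$.
\end{pr}

\begin{proof}
Write $\pi:\hat X\to X=\hat X/G$, where $\hat X$ is cut out by $c$ equations in $r$ variables. The Jacobian matrix and the Euler vector fields give an equivariant complex
$$\oo^c\to\oo^r\to\operatorname{Lie}(G)^*\otimes\oo$$
on $\hat X$. Its only cohomology is the sheaf of horizontal $1$-forms, in the middle.

The map $\pi$ is equidimensional and its fibres are orbits. So each eigensheaf of $\pi_*\oo$ is reflexive of rank at most one, and hence is zero or invertible. The invariant horizontal forms are the forms on $X$: this holds for a smooth quotient of a smooth variety by a reductive group whenever no divisor maps to codimension two or more \cite{br}. Taking invariants, we get exact sequences
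$$0\to\mathcal E_1\to\mathcal E_0\to\mathcal F\to0,\qquad 0\to\Omega_X^1\to\mathcal F\to\oo_X^{\dim G}\to0,$$
where $\mathcal E_0=\bigoplus A_i$ and $\mathcal E_1=\bigoplus B_j$ are sums of line bundles. Put $Q=\sum A_i^2-\sum B_j^2$. Its image is $2\ch_2(\cT_X)$.

The complete curve $C$ does not lie in a torus orbit. So some toric Cartier divisor $D$ has $D\cdot C>0$. The differential of the corresponding character of $G$ is a section of $\oo_X^{\dim G}$. It lifts locally to $\mathcal F$ as $dm/m$, where $m$ is an invertible Laurent monomial of degree $D$. Its image in $H^1(X,\Omega_X^1)$ is therefore $\pm c_1(D)$.

Consequently, the quotient of $\mathcal F|_C$ by the conormal bundle is a nonsplit extension of a trivial bundle by $\oo(-2)$. It is thus the sum of $\oo(-1)^2$ and a trivial bundle. So $\mathcal E_0|_C=\bigoplus\oo(a_i)$ has a filtration whose quotients $\oo(c_i)$ have the degrees $B_j\cdot C$, the degrees $-n_i$, twice the degree $-1$, and otherwise degree $0$.

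Comparing $h^0$ of twists gives $\sum\max(a_i-k,0)\le\sum\max(c_i-k,0)$ for every integer $k$. Sum this over $k\ge k_0$ with $k_0\ll0$, and use $\sum a_i=\sum c_i$. The result is $\sum a_i^2\le\sum c_i^2$, which is the claim.
\end{proof}

We now define the examples. Fix $n\ge3$. Let $\pp_0$ be the toric $\PP^2$-bundle over $\PP^n$ with base coordinates $z_0,\dots,z_n$ and fibre coordinates $x_0,x_2,x_3$, graded so that $x_0z_i$, $x_2$ and $x_3$ have the same degree. Blow up $\{z_0=x_0=0\}$, writing $z_0=eb$ and $x_0=ab$. Then blow up $\{e=b=0\}$, with exceptional coordinate $x_1$. The result is a smooth projective toric variety $\pp$ of dimension $n+2$ with coordinates
$$x_1,\ x_2,\ x_3,\ e,\ a,\ b,\ z_1,\dots,z_n,\qquad\text{where}\quad z_0=x_1^2eb,\quad x_0=x_1ab.$$
The excluded loci are the common zeros of each of the sets $\{e,a\}$, $\{e,b\}$, $\{x_1,a\}$, $\{x_0,x_2,x_3\}$ and $\{z_0,\dots,z_n\}$. Put
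$$H=\deg z_1,\qquad L_1=\deg(x_2z_1),\qquad L_2=\deg(ex_2^2z_1^{n-2}).$$
Then $L_1+L_2=-K_\pp$. The sections of $L_1$ and $L_2$ are
\begin{equation}\label{e:ci}
f_1=x_0q+x_2p_2+x_3p_3,\qquad f_2=e\,g+a^2b\,h.
\end{equation}
Here $q$ is quadratic and $p_2,p_3$ are linear in $z_0,\dots,z_n$. The polynomial $g$ is pulled back from $\pp_0$ and has the degree of $x_2^2z_1^{n-2}$, and $h$ is a form of degree $n+1$ in $z_1,\dots,z_n$.

The divisor $L_1$ is the pull-back of a very ample divisor on $\pp_0$, and $L_1-H$ is nef. The monomials $ex_2^2$, $ex_3^2$ and $a^2bz_i^3$, $0\le i\le n$, have the same degree and no common zero. So $L_2-H$ is nef too. Both $|L_1|$ and $|L_2|$ embed the chart $W=\{x_1eab\ne0\}\cong\CC^{n+2}$.

Throughout this section, a \emph{member} is a smooth $n$-dimensional scheme $\{f_1=f_2=0\}$. General $f_1,f_2$ define a member. By the Koszul complex and (T3), a member is a connected Calabi-Yau manifold with $H^i(\oo)=0$ for $0<i<n$.

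\begin{lem}\label{l:pic}
For every member $X$, the map $\Pic(\pp)_\QQ\to H^2(X,\QQ)$ is surjective.
\end{lem}

\begin{proof}
We may take $X$ general. For a smooth quasi-projective variety of dimension $m$, restriction to a general hyperplane section is an isomorphism on $H^i$ for $i\le m-2$ \cite[Part~II, 1.2]{gm}. Applying this twice gives $H^2(X\cap W,\QQ)=0$. So $H^2(X,\QQ)$ is spanned by the components of the divisors $X\cap D$, where $D$ is the divisor of $x_1$, $e$, $a$ or $b$.

These intersections are smooth by Bertini's theorem. On each $D$, the divisors $L_1$ and $L_2$ have Iitaka dimension at least that of $H$, which is at least $n-1\ge2$. The image of $D$ in $\pp_0$ has dimension at least $n$, so $L_1+L_2$ has Iitaka dimension at least $3$ on $D$. By the Koszul complex and (T3), $X\cap D$ is connected, hence irreducible.
\end{proof}

Let $o=(0:1:0:\dots:0)\in\PP^n$, and consider the plane
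$$\Pi=\{e=z_2=\dots=z_n=0\}\subset\pp$$
lying over $o$. Near $\Pi$ we can set $a=b=z_1=1$. The remaining $\CC^*$ acts on $x_1,x_2,x_3,e$ with weights $1,1,1,-2$, and trivially on the $z_i$. These weights are the degrees of the toric divisors on a line $C_0\subset\Pi$. In particular, $L_1\cdot C_0=1$ and $L_2\cdot C_0=0$.

On every member, $2\ch_2(\cT)$ is the image of $Q_0=\sum D^2-L_1^2-L_2^2$, where the sum runs over the toric prime divisors. We find
\begin{equation}\label{e:six}
Q_0(C_0)=1+1+1+4-1=6.
\end{equation}
The next lemma shows that relations in the Chow ring cannot change this number. For $n=3$, the argument is a version for Chow groups of the idea that singular hyperplane sections detect normal functions; compare \cite{bfnp}.

\begin{lem}\label{l:chow}
Let $\gamma\in\Sym^2\Pic(\pp)_\QQ$ with $\gamma(C_0)\ne0$. Then the image of $\gamma$ in $\CH^2(X)_\QQ$ is nonzero for a very general member $X$.
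\end{lem}

\begin{proof}
Note that $\gamma(C_0)=\gamma\cdot\Pi$. By (C), it suffices to find one member on which $\gamma$ is nonzero.

Take $f_1,f_2$ general among those vanishing on $\Pi$. This means that $q,p_2,p_3,h$ vanish at $o$. Put $Y=\{f_2=0\}$ and $X_*=\{f_1=f_2=0\}$. After a linear change of $z_2,\dots,z_n$, we may assume $dh=dz_2$ at $o$. Along $\Pi$,
$$df_2=g\,de+dz_2,\qquad df_1=\lambda_0x_1^2\,de+\sum_{k=2}^n\lambda_k\,dz_k,$$
where $g$ restricts to a general conic and the $\lambda_k$ are general linear forms on $\Pi$. The base locus of the polynomials $f_2$ is $\Pi$, so $Y$ is smooth.

The base locus of the polynomials $f_1$ is the fibre of $\pp$ over $o$. Consider a point of $Y$ in this fibre with $e\ne0$. There $x_0=0$, and $(x_2:x_3)$ is a simple zero of $g$. So the derivative of $f_2$ with respect to $(x_2:x_3)$ is nonzero. The same derivative of $f_1$ vanishes, but $\partial f_1/\partial z_2$ and $\partial f_1/\partial z_3$ do not both vanish. Hence $X_*$ is smooth outside $\Pi$.

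On $\Pi$, the singular locus of $X_*$ is given by
$$\lambda_3=\dots=\lambda_n=0,\qquad\lambda_0x_1^2=\lambda_2g.$$
For $n\ge4$ it is empty. Then $X_*$ is a member containing $\Pi$, and $\gamma$ is nonzero on it.

Let $n=3$. The singular locus is the transversal intersection of a line and a cubic, so $X_*$ has three nodes. Let $\Lambda$ be the linear system cut on $Y$ by $|L_1|$, and let $\pi:\mathcal X\to\Lambda$ be the universal family. The variety $\mathcal X$ is smooth, being a projective bundle over $Y$. We shrink $\Lambda$ around the point $*$ corresponding to $X_*$, so that all fibres are integral.

Each node gives a smooth local branch of the discriminant. Its tangent hyperplane consists of the sections vanishing at that node. Since $L_1$ embeds $\Pi$, the three branches are distinct. So over a general point of any prime divisor $S\subset\Lambda$ through $*$, the fibre $X_s$ has at most one node.

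We claim that $\Pic(\pp)_\QQ$ maps onto the rational divisor class group of such a fibre. If $X_s$ is smooth, this is Lemma~\ref{l:pic}. Suppose it has a node. By Friedman's theorem \cite[Section~4]{f}, if the nodes of a Calabi-Yau threefold can be smoothed to first order, then the classes of the exceptional curves of a small resolution satisfy a linear relation with all coefficients nonzero. This applies because $\mathcal X$ is smooth. With one node it shows that no small resolution is projective. So $X_s$ is factorial, since blowing up a non-Cartier divisor would give a projective small resolution. Finally, $\Pic(X_s)$ embeds in $H^2(X_s,\ZZ)$ because $H^1(\oo_{X_s})=0$, and $H^2$ does not change when a node is smoothed. The claim follows from Lemma~\ref{l:pic}.

Suppose now that $\gamma$ vanishes on all members. By (C), its pull-back to $\mathcal X$ is a rational combination of subvarieties $\Xi$ of codimension two that do not dominate $\Lambda$. We show that each has $\Xi\cdot\Pi=0$, where $\Pi\subset X_*\subset\mathcal X$.

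This is clear if $*\notin\pi(\Xi)$. If $\pi(\Xi)$ has codimension two, then $\Xi$ is its full preimage, and classes of positive codimension pulled back from $\Lambda$ vanish on $\Pi$. Finally, let $\pi(\Xi)=S$ be a divisor through $*$. By the claim and the countability of $\Pic(\pp)_\QQ$, there is one class $\alpha\in\Pic(\pp)_\QQ$ that agrees with $\Xi$ on the very general fibre over $S$. By (C), $\Xi-\alpha\cdot\pi^*S$ is equivalent to a combination of subvarieties of the previous kind. So $\Xi\cdot\Pi=0$ again.

Thus $\gamma\cdot\Pi=0$, a contradiction.
\end{proof}

A general member contains the divisor $\{e=0\}$, which is ruled by curves of class $C_0$. For threefolds it is a ruled surface over a plane quartic, and such a surface is known to break into isolated curves under a general deformation \cite{w}. The next lemma makes this explicit in every dimension.

\begin{lem}\label{l:curve}
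A general member $X_0$ has a one-parameter deformation $X_t$ with the following property. For small $t\ne0$, $X_t$ contains a smooth rational curve $C$ with normal bundle $\oo(-1)^2\oplus\oo^{n-3}$, on which the classes in $\Pic(\pp)$ have the same degrees as on $C_0$.
\end{lem}

\begin{proof}
Replace the variable $e$ by three variables $\eta_i$ of the degrees of $ex_i$. Write $x=(x_1,x_2,x_3)$ and $\eta=(\eta_1,\eta_2,\eta_3)$. Let $\pp^\flat$ be the quotient of the new affine space by $G$ in the sense of geometric invariant theory, for a general ample class $\theta$ of $\pp$. It is a projective simplicial toric variety.

A monomial on $\pp$ whose degree is nonnegative on $C_0$ can be written in $x$, $\eta=ex$, $a$, $b$ and $z_1,\dots,z_n$. This applies to the degrees $k\theta$. So a point is semistable if and only if its image under $\eta=ex$ is. Moreover, $x\ne0$ on $\pp^\flat$, because $\theta\cdot C_0>0$. Hence $\pp$ is the subvariety $\{x\times\eta=0\}$ of $\pp^\flat$, and it lies in the locus where $G$ acts freely.

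Write $f_1=x\cdot p$ with $p=(abq,p_2,p_3)$. Express $p$ and $f_2$ in the new variables, replacing $ex_ix_j$ by $x_i\eta_j$. Define $X_t\subset\pp^\flat$ by
\begin{equation}\label{e:def}
x\cdot p=0,\qquad x\times\eta=t\,az_1\,p,\qquad f_2=0.
\end{equation}
These equations are homogeneous, because $az_1f_1$ has the degree of $ex_1x_2x_3$. Where $x_i\ne0$, the $i$-th component of the vector equation follows from the other two and $x\cdot p=0$. So locally there are four equations. At $t=0$ they define $X_0$ and have independent differentials. Hence the $X_t$ form a smooth projective family for small $t$, and $\Pic(\pp)$ extends to it.

Choose a point $\zeta\in\{z_1=h=0\}\subset\PP^{n-1}$. This is possible since $n\ge3$. By generality, $dz_1$ and $dh$ are independent at $\zeta$, and $p\ne0$ at $\eta=0$, $z=\zeta$. The line
$$C=\{\eta=0,\ a=b=1,\ z=\zeta,\ x\cdot p=0\}$$
lies in every $X_t$ and has the required degrees.

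Its normal bundle in $\pp^\flat$ is $\oo(1)\oplus\oo(-1)^3\oplus\oo^{n-1}$, with components $\delta x$, $\delta\eta$, $\delta z$. We linearize \eqref{e:def} along $C$ for $t\ne0$. The first equation determines $\delta x$. The second becomes $x\times\delta\eta=t\,\delta z_1\,p$. It says that $\delta\eta\cdot p=0$, and it determines $\delta z_1$. The third determines $dh(\delta z)$. What remains free is $\delta\eta\in p^\perp\otimes\oo(-1)$ and $n-3$ components of $\delta z$. This gives the stated normal bundle.
\end{proof}

Here is the second main result.

\begin{thm}\label{t:counter}
Let $n\ge3$, and let $X$ be any smooth Calabi-Yau $n$-fold cut out by the two nef hypersurfaces \eqref{e:ci} in the smooth projective toric variety $\pp$. Then a very general small deformation of $X$ is not isomorphic to a quasismooth complete intersection in any simplicial toric variety.
\end{thm}

\begin{proof}
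The deformations of $X$ are unobstructed by the Bogomolov-Tian-Todorov theorem, and $H^2(X,\oo)=0$. So an \'etale neighbourhood in a Hilbert scheme gives a smooth projective family $\{X_s\}$ over a smooth irreducible variety $S$ that contains $X$ and is complete at every point. We may assume that the line bundles from $\pp$ extend to this family. By Lemma~\ref{l:pic}, they span $\Pic(X_s)_\QQ$ for all $s$.

The family contains all members near $X$ and their small deformations. So some $X_s$ contains a curve $C$ as in Lemma~\ref{l:curve}. The normal bundle of $C$ has no $H^1$ and is rigid. Hence such a curve exists for all $s$ in a dense Zariski open set $S^\circ\subset S$.

For $Q\in\Sym^2\Pic(\pp)_\QQ$ with $Q(C_0)\le4$, put
$$S_Q=\{s\in S:\ Q=2\ch_2(\cT_{X_s})\text{ in }\CH^2(X_s)_\QQ\}.$$
By (C), this is a countable union of closed subsets. On a member, the condition says that $Q-Q_0$ vanishes. By \eqref{e:six} and Lemma~\ref{l:chow}, it fails for a very general member. So all these closed subsets are proper.

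There are only countably many $Q$. Hence a very general $s$ lies in $S^\circ$ and in no $S_Q$. If $X_s$ were a quasismooth complete intersection, Proposition~\ref{p:obs} would give a class $Q$ representing $2\ch_2(\cT_{X_s})$ with
$$Q(C_0)=Q(C)\le2+1+1=4.$$
Then $s\in S_Q$, a contradiction.
\end{proof}

\begin{thebibliography}{AGSZ}

\bibitem[A]{a} K. Altmann, \emph{Minkowski sums and homogeneous deformations of toric varieties}, T\^ohoku Math. J. 47 (1995), 151--184.

\bibitem[AGSZ]{agsz} L. B. Anderson, J. Gray, E. Sharpe and A. H. Zhang, \emph{GLSMs for non-polynomial deformations and generalized complete intersection Calabi-Yau manifolds}, arXiv:2610.12554.

\bibitem[B]{b} V. V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi-Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994), 493--535.

\bibitem[BS]{bs} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

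\bibitem[Br]{br} M. Brion, \emph{Differential forms on quotients by reductive group actions}, Proc. Amer. Math. Soc. 126 (1998), 2535--2539.

\bibitem[BFNP]{bfnp} P. Brosnan, H. Fang, Z. Nie and G. Pearlstein, \emph{Singularities of admissible normal functions}, Invent. Math. 177 (2009), 599--629.

\bibitem[CLS]{cls} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, Amer. Math. Soc., 2011.

\bibitem[DRS]{drs} J. De Loera, J. Rambau and F. Santos, \emph{Triangulations}, Springer, 2010.

\bibitem[F]{f} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986), 671--689.

\bibitem[GM]{gm} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem[H]{h} E. Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. 222 (1976), 275--282.

\bibitem[IR]{ir} N. Ilten and S. Robins, \emph{Locally trivial deformations of toric varieties}, arXiv:2409.02824.

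\bibitem[IT]{it} N. Ilten and C. Turo, \emph{Deformations of smooth complete toric varieties: obstructions and the cup product}, Algebra Number Theory 14 (2020), 907--926.

\bibitem[IV]{iv} N. Ilten and R. Vollmert, \emph{Deformations of rational $T$-varieties}, J. Algebraic Geom. 21 (2012), 531--562.

\bibitem[LM]{lm} A. Laface and M. Melo, \emph{On deformations of toric varieties}, arXiv:1610.03455.

\bibitem[M1]{m1} A. R. Mavlyutov, \emph{Deformations of Calabi-Yau hypersurfaces arising from deformations of toric varieties}, arXiv:math/0309239.

\bibitem[M2]{m2} A. R. Mavlyutov, \emph{Embedding of Calabi-Yau deformations into toric varieties}, arXiv:math/0309240.

\bibitem[M3]{m3} A. R. Mavlyutov, \emph{Deformations of toric varieties via Minkowski sum decompositions of polyhedral complexes}, arXiv:0902.0967.

\bibitem[M4]{m4} A. R. Mavlyutov, \emph{Degenerations and mirror contractions of Calabi-Yau complete intersections via Batyrev-Borisov mirror symmetry}, arXiv:0910.0793.

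\bibitem[P]{p} A. Petracci, \emph{Homogeneous deformations of toric pairs}, Manuscripta Math. 166 (2021), 37--72.

\bibitem[S]{s} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. 14 (1971), 17--26.

\bibitem[V]{v} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge Univ. Press, 2003.

\bibitem[W]{w} P. M. H. Wilson, \emph{The K\"ahler cone on Calabi-Yau threefolds}, Invent. Math. 107 (1992), 561--583.

\end{thebibliography}

\end{document}
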